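\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
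\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\title{Black Box Absolute Reconstruction\\ for Sums of $n+k$ Powers of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a form of degree $d\ge 3$ with $n$ essential variables, given by a black box. At least $n$ terms are needed to write $f$ as a linear combination of $d$-th powers of linear forms. Koiran and Saha gave a randomized polynomial time algorithm which decides, over $\C$ or $\R$ and without extracting roots, whether $n$ terms suffice. We decide whether $n+k$ terms suffice. Our results are the following.
\begin{itemize}
\item The problem can be solved in randomized time $(k+1)^{O(k^2)}\poly(n,d)$, still without extracting roots. For integer inputs the same bound holds in the bit model, up to a polynomial in the bit size of the coefficients.
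\item The algorithm works on every input. Earlier algorithms for more than $n$ terms either assume a condition that makes the decomposition unique, or have running times at least exponential in the total number of terms rather than in $k$.
\item In polynomial time we recover all but $7k$ terms of any decomposition with $n+k$ terms, and we reduce the decision problem to a form in at most $6k^2+7k$ variables.
\end{itemize}
The main step is a structure theorem for the kernel of Strassen's flattening when the rank of this flattening is not additive on the decomposition. The problem is NP-hard for $k$ as small as $n^{\varepsilon}$, so a polynomial dependence on $k$ is unlikely.
\end{abstract}

\section{Introduction}

In arithmetic circuit reconstruction one has oracle access to a polynomial and looks for a smallest circuit computing it in a prescribed class. Already the decision version, which asks whether a circuit of a given size exists, is hard for very simple classes. When the circuit may use arbitrary complex constants, the problem is called \emph{absolute} reconstruction~\cite{KSk21,KS21}. It then has an additional difficulty. The constants of an optimal circuit for a rational polynomial may generate a number field of exponential degree, so an algorithm which factors polynomials as it goes need not run in polynomial time.

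Following Koiran and Saha~\cite{KS21}, we therefore work in two models where roots are not available. One is the Turing machine, or \emph{bit model}. The other is the \emph{algebraic model}~\cite{BCSS}, which charges one unit for each arithmetic operation and each equality test (over $\R$, each comparison).

\subsection{Sums of powers of linear forms}

Let $\K$ be $\R$ or $\C$, and let $f\in\K[x_1,\ldots,x_n]$ be a form of degree $d\geq 3$. The \emph{Waring rank} $\rk_\K(f)$ is the least $r$ such that
\begin{equation}\label{eq:waring}
f=\sum_{i=1}^r\alpha_i\, l_i^d
\end{equation}
with $\alpha_i\in\K$ and linear forms $l_i$ over $\K$. The number of \emph{essential variables} $\ess(f)$ is the least number of variables in which $f$ can be written after an invertible linear change of coordinates. It can be computed in randomized polynomial time~\cite{Car06,Kay11}, and it is a lower bound for the rank. We call
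\[
\rk_\K(f)-\ess(f)
\]
the \emph{excess} of $f$.

The excess is zero exactly when the $l_i$ in~\eqref{eq:waring} can be taken linearly independent. Kayal~\cite{Kay11} solved this case using polynomial factorization, and Koiran and Skomra~\cite{KSk21} gave an absolute test for $d=3$. The main theorem of~\cite{KS21} is a randomized black box test for excess zero, in every degree, which runs in polynomial time in both models. That paper names overcomplete decompositions, which have positive excess, as the next step.

A decomposition of excess zero is unique. This fails as soon as the excess is positive.

\begin{example}
For every $\epsilon\neq0$ we have $6\epsilon x_1^2x_2=(x_1+\epsilon x_2)^3-(x_1-\epsilon x_2)^3-2\epsilon^3x_2^3$. The form
\[
x_1^2x_2+x_3^3+\cdots+x_n^3+(x_1+\cdots+x_n)^3
\]
therefore has infinitely many decompositions with $n+2$ terms. One may replace $x_1^2x_2$ by any form in few variables, including one whose rank is hard to compute, and then hide it by a change of coordinates.
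\end{example}

\subsection{Connection to tensor decomposition}\label{sec:prior}

Waring rank is the symmetric rank of the tensor associated with $f$, and it is NP-hard to compute for $d=3$~\cite{Shi16}. The known algorithms that go beyond excess zero belong to two families.

Those of the first family require a property of the unknown decomposition. For generic tensors of order 3, Koiran~\cite{Koi25} reaches rank $4n/3$, and Kothari, Moitra and Wein~\cite{KMW24} reach $(2-\varepsilon)n$. Higher degrees are treated under nondegeneracy assumptions in~\cite{KaS19,GKS20}. Domanov and De Lathauwer~\cite{DD14} and Chen and Rademacher~\cite{CR22} work under conditions on the Kruskal rank; the latter handle $n+k$ terms in time exponential in $k$. Recently Sivan~\cite{Siv26} obtained a polynomial time algorithm, with exact root finding, under the condition of Lovitz and Petrov~\cite{LP23}. For a cubic, this condition asks that any $s\ge2$ of the $l_i$ span a space of dimension at least $(2s+2)/3$. All these hypotheses imply uniqueness of the decomposition. None of them covers the example above, and these algorithms do not decide the rank of an arbitrary input.

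Those of the second family work in the worst case and take the rank $r$ itself as the parameter. Bhargava, Saraf and Volkovich~\cite{BSV21} obtain polynomial time for constant $r$, and Peleg, Shpilka and Volk~\cite{PSV24} a fixed-parameter algorithm. For ordinary tensors, Bhargava and Shringi~\cite{BS25} achieve deterministic time $2^{r^{O(1)}}\poly(n,d)$. Kaplan, Shpilka and Tal~\cite{KST26} reconstruct deterministically in polynomial time when $d>(r+1)^4$. Since $r\ge\ess(f)$, none of these bounds is polynomial for a cubic with $n$ essential variables.

\subsection{Results and methods}

We show that the excess, which is never larger than the rank, can serve as the parameter in the worst case.

\begin{theorem}\label{thm:main}
Let $\K=\R$ or $\C$. Given an integer $k\ge0$ and a black box for a form $f\in\K[x_1,\ldots,x_n]$ of degree $d\ge3$, a randomized algorithm decides whether
\[
\rk_\K(f)\le\ess(f)+k,
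\]
with error probability at most $1/3$. In the algebraic model it makes
\[
(k+1)^{O(k^2)}\poly(n,d)
\]
black box calls and operations. If $f$ has integer coefficients of at most $b_f$ bits, it runs in time $(k+1)^{O(k^2)}\poly(n,d,b_f)$ in the bit model.
\end{theorem}

The case $k=0$ is the problem solved in~\cite{KS21}. Theorem~\ref{thm:main} gives polynomial time for all $k=O(\sqrt{\log n/\log\log n})$. To our knowledge, no worst case polynomial time algorithm was known for arbitrary constant $k$, even for $d=3$ and with roots allowed. We have not optimized the polynomial factor, and for $k=0$ the algorithm of~\cite{KS21} remains faster.

The proof goes through two polynomial time algorithms which may be of independent interest. Assume that $\ess(f)=n$.
\begin{itemize}
\item[(i)] We compute a list of $d$-th powers which contains, with high probability, all but at most $7k$ terms of any fixed decomposition of $f$ with $n+k$ terms (Theorem~\ref{thm:list}). This step does not need to know $k$.
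\item[(ii)] We reduce the question of Theorem~\ref{thm:main} to a question on the rank of one form in at most $6k^2+7k$ variables (Theorem~\ref{thm:kernel}).
\end{itemize}
For integer inputs we can also output a minimal decomposition (Section~\ref{sec:recon}). On the other hand, the problem is NP-hard for $k\le n^\varepsilon$ (Remark~\ref{rem:hard}).

\paragraph{Methods.}
The excess zero test rests on the commutation of matrices built from three slices. The same three slices define Strassen's $3n\times 3n$ flattening~\cite{Str83}. When its rank is additive on a decomposition, its kernel is the intersection of the kernels of the individual terms. This principle underlies the algorithms of~\cite{OO13,KMW24,Siv26}. In the worst case additivity fails, and an unknown part of the decomposition is arbitrary.

We use Edmonds' base packing theorem to confine this part to a subspace $E$ of dimension at most $6k$. (Another matroid theorem, due to Lov\'asz, controls a generic rank in~\cite{Siv26}.) The main new step shows that a space of tensors computed from the kernels of $n$ flattenings is the direct sum of the lines spanned by the other terms and of a subspace of $S^3(E)$. We separate these lines with a random element of an endomorphism algebra, as in the vector space decomposition method of~\cite{GKS20}.

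The resulting list may contain spurious terms, and we do not know $E$. We therefore withdraw from the list a set of $O(k^2)$ terms that destroys all short linear dependencies. An additivity result of Carlini, Catalisano and Chiantini~\cite{CCC15} then shows that the spurious terms which remain do no harm. What is left is a polynomial system in $O(k^2)$ unknowns.

\subsection{Organization of the paper}

Section~\ref{sec:list} proves (i) and Section~\ref{sec:kernel} proves (ii). Section~\ref{sec:decision} completes the decision algorithm, and Section~\ref{sec:recon} deals with the computation of a decomposition. In Appendix~\ref{app} we implement each step without roots and bound its cost in both models.

\subsection{Notations}\label{sec:notations}

We write $\rk$ for $\rk_\K$. The algorithms compute in a field $\F\subseteq\K$ containing the coefficients of $f$, and the analysis takes place over $\C$. We use the bilinear pairing $\ip{v}{x}=\sum_jv_jx_j$, also for orthogonal complements, and we set $l_v(x)=\ip vx$.

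Forms are identified with symmetric tensors. For a subspace $E\subseteq\C^n$, we let $S^d(E)$ be the span of the $l_v^d$, or of the $v^{\otimes d}$, for $v\in E$. If $F$ is a symmetric tensor of order 3 with slices $F_1,\ldots,F_n$, we set $F_x=\sum_jx_jF_j$. Thus $F_xy=F_yx$ and $(v^{\otimes3})_x=\ip vx\,vv^T$. We have $F\in S^3(E)$ iff $F_x=0$ for all $x\in E^\perp$, iff every $F_x$ has its columns in $E$.

\paragraph{Random choices.}
Random scalars are drawn uniformly and independently from $S=\{1,\ldots,|S|\}$. By the Schwartz--Zippel lemma, a nonzero complex polynomial of degree $\delta$ vanishes at a random point with probability at most $\delta/|S|$. We often apply this to a minor. If a matrix with $p$ columns has polynomial entries of degree at most $\delta$, and its columns are independent at one complex point, then they are dependent at a random point with probability at most $p\delta/|S|$.

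\paragraph{Essential variables.}
The \emph{support} $\supp(f)$ is the span of the gradients $\nabla f(x)$. It is the smallest $E$ such that $f\in S^d(E)$, and its dimension is $\ess(f)$. The gradients at $n$ random points span it, except with probability $n(d-1)/|S|$ (see~\cite{Kay11} or~\cite[Section 4]{KS21}).

A linear substitution over $\K$ cannot increase the rank. Hence $f$ has a minimal decomposition with all its vectors in $\supp(f)$, and rewriting $f$ in a basis of $\supp(f)$ preserves the rank. We do this first and \textbf{assume from now on that $\ess(f)=n\ge1$}. The vectors of any decomposition of $f$ then span $\C^n$. The input $(f,k)$ is \emph{positive} if $\rk(f)\le n+k$, and \emph{negative} otherwise.

\paragraph{Lists.}
We store terms with algebraic coefficients in a univariate representation, as in~\cite{Rou99}. A \emph{list} is a triple $(P,\mu,\nu)$, where $P\in\F[t]$ is monic and squarefree, $\mu\in\F[t]$ and $\nu\in\F[t]^n$. Its terms are indexed by the set $Z$ of complex roots of $P$. For $W\subseteq Z$ we put
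\[
\Sigma_W=\sum_{\theta\in W}\mu(\theta)\,l_{\nu(\theta)}^d .
\]
For readability our algorithms are phrased in terms of roots. Every set of roots that they handle is the root set of a polynomial in $\F[t]$, and only that polynomial is stored.

\section{Partial decomposition}\label{sec:list}

Algorithm~\ref{alg:list} takes a random derivative of $f$ of order $d-3$ and works on the resulting cubic. In lines 3 and 4 the indices $j,j'$ range over $\{1,2,3\}$. The space $\cN_w$ is the kernel of Strassen's flattening for the slices $T_{w_1},T_{w_2},T_{w_3}$.

\begin{algorithm}[ht]
\caption{Partial decomposition}\label{alg:list}
\KwIn{a black box for a form $f$ of degree $d$ with $n$ essential variables}
Pick random vectors $\rho,a,b,c_1,\ldots,c_n\in S^n$\;
Compute the symmetric tensor $T$ of order 3 such that $\binom d3\,x^TT_xx$ is the coefficient of $s^3$ in $f(\rho+sx)$\;
For each of the $n$ triples $w=(w_1,w_2,w_3)=(a,b,c_p)$, compute
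$\cN_w=\{(u_1,u_2,u_3)\in(\C^n)^3:\ T_{w_j}u_{j'}=T_{w_{j'}}u_j\text{ for all }j,j'\}$\;
Compute the space $\cU$ of symmetric matrices $Q$ such that $w_j^TQu_{j'}=w_{j'}^TQu_j$ for all these triples $w$, all $u\in\cN_w$ and all $j,j'$\;
Compute $\cT=\{F\in S^3(\C^n):\ F_x\in\cU\text{ for all }x\}$\;
Compute the space $\cE$ of pairs $(X,X')\in\mathrm{End}(\cT)\times\mathrm{End}(\cU)$ such that $(XF)_x=X'(F_x)$ for all $F\in\cT$ and all $x$\;
Let $(X,X')$ be a random linear combination of a basis of $\cE$\;
For each simple root $\theta$ of the characteristic polynomial of $X$, let $\Pi_\theta$ be the spectral projector, $F^\theta=\Pi_\theta T$ and $\mu(\theta)=\rho^TF^\theta_\rho\rho$\;
Let $Z$ be the set of these $\theta$ with $\mu(\theta)\ne0$, and $\nu(\theta)=F^\theta_\rho\rho/\mu(\theta)$\;
\KwOut{the list $(P,\mu,\nu)$ with root set $Z$}
\end{algorithm}

All the spaces in the algorithm are solution sets of linear systems over $\F$, and we use bases over $\F$. Line 8 makes sense because $T\in\cT$: for $u\in\cN_w$ we have
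$w_j^TT_xu_{j'}=x^TT_{w_j}u_{j'}=x^TT_{w_{j'}}u_j=w_{j'}^TT_xu_j$.

\begin{theorem}\label{thm:list}
Let $f=\sum_{i=1}^r\alpha_il_{v_i}^d$ be a decomposition over $\K$ into $r\le n+k$ nonzero terms. There is a partition $[r]=G\sqcup B$ such that $|B|\le7k$ and $E=\Span\{v_i:i\in B\}$ has dimension at most $6k$, with the following property. With probability at least $1-16n^3(n+k)/|S|$, the output of Algorithm~\ref{alg:list} splits as $Z=Z_G\sqcup Z_0$, where:
\begin{enumerate}
\item $Z_G=\{\theta_i:i\in G\}\subseteq\K$, the $\theta_i$ are distinct, and $\mu(\theta_i)l_{\nu(\theta_i)}^d=\alpha_il_{v_i}^d$;
\item $\nu(\theta)\in E$ for all $\theta\in Z_0$, and $|Z_0|\le3k(6k+1)$.
\end{enumerate}
\end{theorem}

We define the partition in Section~\ref{sec:dense}, describe $\cU$ and $\cT$ in Section~\ref{sec:structure}, and conclude in Section~\ref{sec:separate}.

\subsection{The dense part of a decomposition}\label{sec:dense}

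For a finite family of vectors $(v_i)_{i\in I}$ and $A\subseteq I$, let $\nul(A)=|A|-\dim\Span\{v_i:i\in A\}$.

\begin{definition}
A subspace $D\subseteq\C^G$ is \emph{$\lambda$-spread} if there are pairwise disjoint sets $J_1,\ldots,J_\lambda\subseteq G$ such that, for each $p$, the only element of $D$ vanishing on $J_p$ is zero.
\end{definition}

We need Edmonds' theorem~\cite{Edm65}: a matroid on a finite set $G$ with rank function $\varrho$ has $\lambda$ pairwise disjoint bases iff $|A|\ge\lambda(\varrho(G)-\varrho(G\setminus A))$ for all $A\subseteq G$.

\begin{lemma}\label{lem:partition}
Let $(v_i)_{i\in I}$ be a finite family in a complex vector space, and let $\lambda\ge2$ be an integer. There is a partition $I=G\sqcup B$ such that, with
\[
E=\Span\{v_i:i\in B\},\qquad D=\Big\{\gamma\in\C^G:\sum_{i\in G}\gamma_iv_i\in E\Big\},
\]
we have $|B|\le\lambda\nul(B)$, $\dim E\le(\lambda-1)\nul(B)$, $\dim D=\nul(I)-\nul(B)$, and $D$ is $\lambda$-spread.
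\end{lemma}

\begin{proof}
Choose $B$ maximizing $\lambda\nul(B)-|B|$. Comparison with the empty set gives the bound on $|B|$, and hence on $\dim E=|B|-\nul(B)$. For $A\subseteq G$, the elements of $D$ supported in $A$ form a space of dimension $\nul(B\cup A)-\nul(B)$. Taking $A=G$ gives $\dim D$.

By the choice of $B$, this dimension is at most $|A|/\lambda$. It is also equal to $\varrho(G)-\varrho(G\setminus A)$ in the matroid of the coordinate functionals $\gamma\mapsto\gamma_i$ on $D$. By Edmonds' theorem that matroid has $\lambda$ disjoint bases, and these are the required sets $J_p$.
\end{proof}

Apply the lemma with $\lambda=7$ to the vectors of Theorem~\ref{thm:list}. Since $\nul([r])=r-n\le k$, we get $G,B,E,D$ such that $D$ is $7$-spread and, for $\kappa_0=\nul(B)$,
\begin{equation}\label{eq:sizes}
|B|\le7\kappa_0,\qquad\dim E\le6\kappa_0,\qquad\dim D\le k-\kappa_0 .
\end{equation}
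Except with probability $r/|S|$, all the $\ip{v_i}\rho$ are nonzero. We then rescale the $v_i$ so that $\ip{v_i}\rho=1$, and adjust the $\alpha_i$. This only rescales the coordinates of $D$. Now
\begin{equation}\label{eq:T}
T=\sum_{i\in G}\alpha_iv_i^{\otimes3}+T_0,\qquad T_0\in S^3(E).
\end{equation}

We multiply elements of $\C^G$ coordinatewise. For $x\in\C^n$ and $y\in\C^G$ put
\[
\hat x=(\ip{v_i}x)_{i\in G},\qquad\sigma(y)=\sum_{i\in G}y_iv_i,\qquad\Delta(y)=\sum_{i\in G}y_i\,v_iv_i^T .
\]
Then $\ip{\sigma(y)}x=\ip y{\hat x}$ and $\Delta(y)x=\sigma(y\hat x)$. The map $\C^G\to\C^n/E$ induced by $\sigma$ is onto and has kernel $D$. Dually, $x\mapsto\hat x$ maps $E^\perp$ onto $D^\perp$. By~\eqref{eq:T},
\begin{equation}\label{eq:Txy}
T_xu\equiv\sigma(\alpha\hat x\hat u)\pmod E,\qquad\text{with equality if }u\in E^\perp,
\end{equation}
where $\alpha=(\alpha_i)_{i\in G}$.

\begin{lemma}\label{lem:generic}
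Except with probability $(r+n+12kn)/|S|$, the following hold.
\begin{itemize}
\item[(C1)] The vector $\hat a$ has no zero coordinate, and $c_1,\ldots,c_n$ is a basis of $\C^n$.
\item[(C2)] For each triple $w=(a,b,c_p)$, if six elements $\gamma_{jj'}\in D$ $(1\le j\le j'\le3)$ satisfy $\sum\hat w_j\hat w_{j'}\gamma_{jj'}=0$, then they are all zero.
\end{itemize}
\end{lemma}

\begin{proof}
(C1) fails with probability at most $(r+n)/|S|$. For one triple, (C2) says that a matrix with at most $6k$ columns and with entries quadratic in $w$ has independent columns. It is enough to find one complex $w$ for which this holds.

Let $J_1,\ldots,J_7$ witness that $D$ is $7$-spread. No nonzero element of $D$ vanishes on $J_7$, so the $v_i$ with $i\in G\setminus J_7$ are linearly independent. We may therefore prescribe $\hat w_1,\hat w_2,\hat w_3$ freely outside $J_7$. Take six points $\zeta^1,\ldots,\zeta^6\in\C^3$ on which no nonzero quadratic form vanishes simultaneously, and let $(\hat w_1,\hat w_2,\hat w_3)$ be constant and equal to $\zeta^q$ on $J_q$.

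Suppose that $\sum\hat w_j\hat w_{j'}\gamma_{jj'}=0$. For each $q\le6$, the element $\sum\zeta^q_j\zeta^q_{j'}\gamma_{jj'}$ of $D$ vanishes on $J_q$, so it is zero. At each coordinate $i\in G$, the numbers $(\gamma_{jj'})_i$ are thus the coefficients of a quadratic form vanishing at the six points. Hence they are zero.
\end{proof}

\subsection{Characterization of $\cU$ and $\cT$}\label{sec:structure}

Assume (C1) and (C2). For a triple $y=(y_1,y_2,y_3)$ of elements of $\C^G$, let $\hat w\times y$ be the coordinatewise cross product. Up to sign, its three components are the $\hat w_jy_{j'}-\hat w_{j'}y_j$.

\begin{lemma}\label{lem:cross}
Let $w$ be one of the $n$ triples.
\begin{itemize}
\item[(a)] If the components of $\hat w\times y$ lie in $D$, then $y_j=\tau\hat w_j$ for all $j$, where $\tau=y_1/\hat a$.
\item[(b)] If they lie in $\hat w_1D+\hat w_2D+\hat w_3D$, there is $\delta\in\C^G$ such that $y_j-\delta\hat w_j\in D$ for all $j$.
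\item[(c)] If $\epsilon\in\C^G$ satisfies $\epsilon\hat a\in D$ and $\epsilon\hat b\in D$, then $\epsilon=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi=\hat w\times y$. We always have $\sum_j\hat w_j\phi_j=0$.

(a) Multiply this identity by $\hat w_1$. By (C2) we get $\phi=0$, that is, $\hat ay_j=y_1\hat w_j$.

(b) Write $\phi_j=\sum_{j'}\hat w_{j'}\gamma_{jj'}$ with nine elements $\gamma_{jj'}\in D$. Then $\sum_{j,j'}\hat w_j\hat w_{j'}\gamma_{jj'}=0$, and (C2) shows that the array $(\gamma_{jj'})$ is skew-symmetric. Hence $\phi=\hat w\times\gamma$ for $\gamma=(\gamma_{23},\gamma_{31},\gamma_{12})$. Apply (a) to $y-\gamma$.

(c) Apply (C2) to the identity $\hat a\hat b\,(\epsilon\hat a)-\hat a^2(\epsilon\hat b)=0$. It gives $\epsilon\hat a=0$, so $\epsilon=0$.
\end{proof}

\begin{proposition}\label{prop:U}
We have $\cU=\bigoplus_{i\in G}\C\,v_iv_i^T\oplus\cU_0$, where $\cU_0=\cU\cap S^2(E)$.
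\end{proposition}

\begin{proof}
Let $u\in\cN_w$. By~\eqref{eq:Txy}, the components of $\hat w\times(\alpha\hat u)$ lie in $D$. Lemma~\ref{lem:cross}(a) gives $\hat w\times\hat u=0$, as the $\alpha_i$ are nonzero. The $i$-th coordinate of this identity is the defining equation of $\cU$ for $Q=v_iv_i^T$. So $v_iv_i^T\in\cU$ for all $i\in G$.

If $\Delta(\epsilon)$ maps both $a$ and $b$ into $E$, then $\epsilon\hat a,\epsilon\hat b\in D$, and $\epsilon=0$ by Lemma~\ref{lem:cross}(c). In particular the sum in the statement is direct.

Now let $Q\in\cU$, and fix a triple $w$. Choose $y_j\in\C^G$ with $Qw_j\equiv\sigma(y_j)\pmod E$. Let $\xi\in\C^G$ be orthogonal to $\hat w_1D+\hat w_2D+\hat w_3D$. Then $\xi\hat w_j\in D^\perp$, so there is $u_j\in E^\perp$ with $\hat u_j=\xi\hat w_j$. By~\eqref{eq:Txy}, $T_{w_j}u_{j'}=\sigma(\alpha\xi\hat w_j\hat w_{j'})$ is symmetric in $j,j'$. Thus $u\in\cN_w$, and
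\[
0=w_j^TQu_{j'}-w_{j'}^TQu_j=\ip{y_j\hat w_{j'}-y_{j'}\hat w_j}{\xi}.
\]
This holds for all such $\xi$, so the hypothesis of Lemma~\ref{lem:cross}(b) is satisfied. We obtain $\delta\in\C^G$ such that $Q-\Delta(\delta)$ maps $w_1,w_2,w_3$ into $E$.

If $\delta$ and $\delta'$ come from two triples, then $\Delta(\delta-\delta')$ maps $a$ and $b$ into $E$, so $\delta=\delta'$. The symmetric matrix $Q-\Delta(\delta)$ therefore maps the whole basis $c_1,\ldots,c_n$ into $E$, and it belongs to $S^2(E)$.
\end{proof}

\begin{proposition}\label{prop:T}
We have $\cT=\bigoplus_{i\in G}\C\,v_i^{\otimes3}\oplus\cT_0$, where $\cT_0=\cT\cap S^3(E)$.
\end{proposition}

\begin{proof}
The $v_i^{\otimes3}$ lie in $\cT$ by Proposition~\ref{prop:U}, and applying $F\mapsto F_\rho$ shows that the sum is direct.

Let $F\in\cT$. By Proposition~\ref{prop:U} there is a linear map $\delta:\C^n\to\C^G$ such that $F_x-\Delta(\delta(x))\in S^2(E)$ for all $x$. The symmetry $F_{w_j}w_{j'}=F_{w_{j'}}w_j$ gives
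\[
\delta(w_j)\hat w_{j'}-\delta(w_{j'})\hat w_j\in D .
\]
By Lemma~\ref{lem:cross}(a), $\delta(c_p)=\tau\hat c_p$, where $\tau=\delta(a)/\hat a$ does not depend on $p$. So $\delta(x)=\tau\hat x$ for all $x$. All slices of $F-\sum_{i\in G}\tau_iv_i^{\otimes3}$ then lie in $S^2(E)$, and this tensor lies in $S^3(E)$.
\end{proof}

\subsection{Separating the terms}\label{sec:separate}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $(X,X')\in\cE$. If $F_x=0$ then $(XF)_x=0$. Therefore $X$ preserves $\cT\cap S^3(V)$ for every subspace $V\subseteq\C^n$. In particular it preserves each summand in Proposition~\ref{prop:T}. Write $Xv_i^{\otimes3}=\theta_iv_i^{\otimes3}$. The number $\theta_i$ is a linear function of $(X,X')$.

Let $\pi_i$ be the projection of $\cT$ onto $\C v_i^{\otimes3}$ along the other summands. Let $\pi_i'$ be the analogous projection of $\cU$ onto $\C v_iv_i^T$. The slices of elements of $\cT_0$ lie in $\cU_0$, so $(\pi_i,\pi_i')\in\cE$.

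Denote by $\chi_X$ the characteristic polynomial of $X$. The function $(X,X')\mapsto\chi_X'(\theta_i)$ is a polynomial on $\cE$ of degree less than $n^3$, and it equals $1$ at $(\pi_i,\pi_i')$. Except with probability $rn^3/|S|$, every $\theta_i$ is therefore a simple root of $\chi_X$. In that case the $\theta_i$ are distinct and $\Pi_{\theta_i}=\pi_i$.

By~\eqref{eq:T} we get $F^{\theta_i}=\alpha_iv_i^{\otimes3}$, so $\mu(\theta_i)=\alpha_i$ and $\nu(\theta_i)=v_i$. If $\K=\R$, then $X$ and $v_i$ are real, and so is $\theta_i$. This proves the first assertion.

Let $\theta\in Z$ be any other root. Its eigenline lies in $\cT_0$, so $F^\theta\in S^3(E)$ and $\nu(\theta)\in E$. The matrix $F^\theta_\rho\in S^2(E)$ is nonzero because $\mu(\theta)\neq0$, and it satisfies $X'(F^\theta_\rho)=\theta F^\theta_\rho$. Eigenvectors for distinct eigenvalues are independent, so $|Z_0|\le\dim S^2(E)\le3k(6k+1)$.

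The total probability of failure is at most $(2r+n+12kn+rn^3)/|S|\le16n^3(n+k)/|S|$.
\end{proof}

\section{Reduction to $O(k^2)$ variables}\label{sec:kernel}

We cannot simply subtract the whole list from $f$, since the terms indexed by $Z_0$ need not belong to any minimal decomposition. Algorithm~\ref{alg:kernel} withdraws a small set $Z_1$ from the list and subtracts the rest. Over $\R$ the rest may contain pairs of conjugate terms. We account for them with the real form
\[
\eta_{m'}(y)=\sum_{j=1}^{m'}\operatorname{Re}\,(y_{2j-1}+\sqrt{-1}\,y_{2j})^d
\]
in $2m'$ new variables. When $\K=\C$ we always have $m'=0$, and the reader may ignore $\eta_{m'}$.

\begin{algorithm}[ht]
\caption{Reduction to few variables}\label{alg:kernel}
\KwIn{an integer $k\geq 0$ and a black box for $f$, with $\ess(f)=n$}
Run Algorithm~\ref{alg:list}. Let $g=f-\Sigma_Z$, and compute $E_0=\supp(g)$ from $n$ random gradients\;
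Let $\lambda=6k+2$. Pick polynomials $z_1,\ldots,z_\lambda$ of degree less than $|Z|$ with random coefficients. Set $Z_1=\emptyset$ and $Z_2=Z$\;
\Repeat{$\Omega=0$}{
$H=E_0+\Span\nu(Z_1)$\;
$\Gamma=\{\gamma\in\C^{Z_2}:\ \sum_{\theta\in Z_2}\gamma(\theta)\nu(\theta)\in H\}$\;
$\Omega=\{(\gamma_1,\ldots,\gamma_\lambda)\in\Gamma^\lambda:\ \sum_jz_j\gamma_j=0\text{ on }Z_2\}$\;
Move from $Z_2$ to $Z_1$ every $\theta$ at which some component of some element of $\Omega$ is nonzero\;
}
Let $m=|Z_2\cap\K|$ and $m'=(|Z_2|-m)/2$\;
Reject if $\dim E_0>6k$, $\dim H>6k^2+k$, $|Z_1|>24k^2+5k$ or $m'>3k$\;
\KwOut{$m$ and $h^*=h(x)+\eta_{m'}(y)$, where $h=f-\Sigma_{Z_2}$}
\end{algorithm}

Every pass but the last moves a root, so the loop makes at most $|Z|+1$ passes.

\begin{theorem}\label{thm:kernel}
Except with probability $O((n+k+d)^4)/|S|$, the following hold.
\begin{enumerate}
\item If Algorithm~\ref{alg:kernel} does not reject, then $\ess(h^*)\le6k^2+7k$ and $\rk(f)\le m+\rk(h^*)$.
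\item If the input is positive, the algorithm does not reject and $\rk(f)=m+\rk(h^*)$.
\end{enumerate}
Thus $\rk(f)\le n+k$ iff the algorithm does not reject and $\rk(h^*)\le n+k-m$.
\end{theorem}

In the proof we assume that $E_0$ is computed correctly, which fails with probability at most $n(d-1)/|S|$. Then $h=g+\Sigma_{Z_1}\in S^d(H)$.

\subsection{Additivity of the rank}

Over $\C$ the next lemma is due to Carlini, Catalisano and Chiantini~\cite{CCC15}. We include a substitution argument because we also need it over $\R$.

\begin{lemma}\label{lem:add}
Let $\varphi(x)$ be a form of degree $d\geq 2$ over $\K$, let $\epsilon\in\K\setminus\{0\}$, and let $s$ be a new variable. Then $\rk(\varphi+\epsilon s^d)=\rk(\varphi)+1$.
\end{lemma}

\begin{proof}
Let $\varphi+\epsilon s^d=\sum_{j=1}^r\beta_j(a_js+\ell_j(x))^d$ with all $\beta_j\ne0$. We must show that $\rk(\varphi)\le r-1$. If some $\ell_j$ is zero, set $s=0$. Assume now that all the $\ell_j$ are nonzero.

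We claim that $\beta_j\zeta^d=\epsilon$ for some $j$ and some $\zeta\in\K\setminus\{a_j\}$. This is clear over $\C$. Over $\R$ we use the identity $\sum_j\beta_ja_j^d=\epsilon$. For even $d$, some $\beta_j$ has the sign of $\epsilon$, and there are two values of $\zeta$ to choose from. For odd $d$, the claim can fail only if $\beta_ja_j^d=\epsilon$ for every $j$. Then $r=1$ and $a_1\neq0$. But in that case $s^{d-1}\ell_1$ appears on the right-hand side and not on the left, a contradiction.

Substitute $s=\ell_j/(\zeta-a_j)$. The $j$-th term becomes $\beta_j\zeta^ds^d=\epsilon s^d$ and cancels with the left-hand side. This expresses $\varphi$ with $r-1$ terms.
\end{proof}

\begin{lemma}\label{lem:addlist}
Let $\varphi\in S^d(H)$ have coefficients in $\K$, and let $Z_2\setminus\K\subseteq W\subseteq Z_2$. Then
\[
\rk(\varphi+\Sigma_W)\le|W\cap\K|+\rk(\varphi+\eta_{m'}),
\]
with equality if the vectors $\nu(\theta)$, $\theta\in W$, are linearly independent modulo $H$.
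\end{lemma}

\begin{proof}
Take a new variable $s_\theta$ for each $\theta\in W\cap\K$. By Lemma~\ref{lem:add}, the right-hand side is the rank of
\[
\psi=\varphi+\eta_{m'}+\sum_{\theta\in W\cap\K}\mu(\theta)s_\theta^d .
\]
Substitute $l_{\nu(\theta)}$ for $s_\theta$. For the $j$-th pair $\{\theta,\bar\theta\}\subseteq Z_2\setminus\K$, substitute for $y_{2j-1}$ and $y_{2j}$ the real and imaginary parts of $(2\mu(\theta))^{1/d}l_{\nu(\theta)}$. This substitution is defined over $\K$ and turns $\psi$ into $\varphi+\Sigma_W$, which proves the inequality.

Under the independence hypothesis, the substituted forms together with a basis of $H$ are linearly independent. The two polynomials then differ by an invertible change of variables, up to unused variables, and they have the same rank.
\end{proof}

\begin{remark}\label{rem:hard}
By Lemma~\ref{lem:add}, adding cubes of new variables to a cubic does not change its excess. Since the rank of cubics is NP-hard~\cite{Shi16}, padding shows that the problem of Theorem~\ref{thm:main} is NP-hard for $d=3$ and $k\le n^\varepsilon$, for every fixed $\varepsilon>0$.
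\end{remark}

\subsection{Analysis for positive inputs}\label{sec:pos}

Fix a minimal decomposition $f=\sum_{i=1}^r\alpha_il_{v_i}^d$ over $\K$, with $r\le n+k$. Assume that the conclusion of Theorem~\ref{thm:list} holds for it, and normalize the $v_i$ as before, so that $\nu(\theta_i)=v_i$. Then
\[
g=\sum_{i\in B}\alpha_il_{v_i}^d-\Sigma_{Z_0}\in S^d(E).
\]
Hence $E_0\subseteq E$ and $\dim E_0\le6k$.

\begin{lemma}\label{lem:small}
Except with probability $\lambda k/|S|$, the loop ends with $\dim H\le6k^2+k$ and $|Z_1|\le24k^2+5k$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:partition} with $\lambda=6k+2$ to the images of the $v_i$, $i\in G$, in $\C^n/E$. This family has nullity $\dim D\le k-\kappa_0$. We obtain a partition $G=G'\sqcup B'$. Let $E'=E+\Span\{v_i:i\in B'\}$. By~\eqref{eq:sizes},
\[
|B'|\le\lambda k,\qquad\dim E'\le6\kappa_0+(6k+1)(k-\kappa_0)\le6k^2+k .
\]
The space $D'=\{\gamma\in\C^{G'}:\sum\gamma_iv_i\in E'\}$ is $\lambda$-spread and has dimension at most $k$.

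Identify $i\in G'$ with the root $\theta_i$, and consider the map
\[
(D')^\lambda\to\C^{G'},\qquad(\gamma_1,\ldots,\gamma_\lambda)\mapsto\sum_jz_j\gamma_j .
\]
It is injective when each $z_j$ interpolates the indicator function of the set $J_j$ from the definition of a spread space. Its entries are linear in the coefficients of the $z_j$. So it is injective for the random $z_j$, except with probability $\lambda k/|S|$.

We show by induction that no root in $G'$ is ever moved. All other roots $\theta$ satisfy $\nu(\theta)\in E'$, so the induction hypothesis gives $H\subseteq E'$. Every element of $\Gamma$ then restricts on $G'$ to an element of $D'$. By injectivity, every element of $\Omega$ vanishes on $G'$, as required.

At the end we have $H\subseteq E'$ and $|Z_1|\le|Z_0|+|B'|\le3k(6k+1)+(6k+2)k=24k^2+5k$.
\end{proof}

\begin{lemma}\label{lem:indep}
At the end of the loop $|Z_0\cap Z_2|\le6k$, and the vectors $\nu(\theta)$, $\theta\in Z_0\cap Z_2$, are linearly independent modulo $H$. In particular $m'\le3k$.
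\end{lemma}

\begin{proof}
Suppose that a nonzero $\gamma\in\Gamma$ is supported on fewer than $\lambda$ roots. There are scalars $\beta_j$, not all zero, such that $\sum_j\beta_jz_j$ vanishes at these roots. Then $(\beta_1\gamma,\ldots,\beta_\lambda\gamma)$ is a nonzero element of $\Omega$, which is impossible.

Hence any set of at most $6k+1$ roots in $Z_2$ gives vectors independent modulo $H$. The vectors indexed by $Z_0\cap Z_2$ lie in $E$, so there are at most $6k$ of them, and they are independent modulo $H$. Finally $Z_2\setminus\K\subseteq Z_0$, because $Z_G\subseteq\K$.
\end{proof}

So the algorithm does not reject. The case $W=\emptyset$ of the next lemma completes the proof of the second part of Theorem~\ref{thm:kernel}.

\begin{lemma}\label{lem:exact}
For every $W\subseteq Z_G\cap Z_1$ we have $\rk(h^*-\Sigma_W)=r-m-|W|$.
\end{lemma}

\begin{proof}
The form $f-\Sigma_{Z_G\cap Z_2}-\Sigma_W$ is obtained by deleting terms from a minimal decomposition. Its rank is therefore $r-|Z_G\cap Z_2|-|W|$.

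The same form is equal to $(h-\Sigma_W)+\Sigma_{Z_0\cap Z_2}$, where $h-\Sigma_W\in S^d(H)$. By Lemmas~\ref{lem:addlist} and~\ref{lem:indep}, its rank is $|Z_0\cap Z_2\cap\K|+\rk(h^*-\Sigma_W)$. It remains to note that $m=|Z_G\cap Z_2|+|Z_0\cap Z_2\cap\K|$.
\end{proof}

\subsection{Analysis for negative inputs}

The first part of Theorem~\ref{thm:kernel} needs no hypothesis on $f$. If the algorithm does not reject, then $\ess(h^*)\le\dim H+2m'\le6k^2+7k$. Since $f=h+\Sigma_{Z_2}$, Lemma~\ref{lem:addlist} with $W=Z_2$ gives $\rk(f)\le m+\rk(h^*)$. This completes the proof of Theorem~\ref{thm:kernel}.

\section{The decision algorithm}\label{sec:decision}

We distinguish two cases according to the degree.

\subsection{Degree at most $2k+2$}\label{sec:small}

Here $k\ge1$. We run Algorithm~\ref{alg:kernel}. If it does not reject, we interpolate $h^*$, which has $(k+1)^{O(k)}$ coefficients in a basis of $H$ and the variables $y$. A direct search for a decomposition of $h^*$ would involve $O(k^4)$ unknowns. We bring this down to $O(k^2)$ by guessing which roots in $Z_1$ are spurious.

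Let $q=|Z_1|$, and let $P_1$ be the monic polynomial with root set $Z_1$. For integers
\[
0\le s\le q,\qquad0\le r'\le7k,\qquad m+(q-s)+r'\le n+k,
\]
we define a system $\Psi_{s,r'}$. Its complex unknowns are $\theta_1,\ldots,\theta_q$, $\beta_1,\ldots,\beta_{r'}$, and the coefficients of $r'$ linear combinations $\ell_1,\ldots,\ell_{r'}$ of the following linear forms, of which there are at most $18k$:
\begin{equation}\label{eq:gens}
l_v\ \ (v\text{ in a basis of }E_0),\qquad l_{\nu(\theta_j)}\ \ (j\le\min(s,6k)),\qquad y_1,\ldots,y_{2m'} .
\end{equation}
In this subsection the $\theta_j$ denote these unknowns. The equations state that
\begin{equation}\label{eq:system}
P_1(t)=\prod_{j=1}^q(t-\theta_j),\qquad h^*=\sum_{j=s+1}^q\mu(\theta_j)\,l_{\nu(\theta_j)}^d+\sum_{i=1}^{r'}\beta_i\ell_i^d .
\end{equation}
If $\K=\R$, we also require that $\theta_{s+1},\ldots,\theta_q$, the $\beta_i$ and the linear forms $\ell_i$ be real. We accept iff one of the systems $\Psi_{s,r'}$ has a solution.

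\begin{proposition}\label{prop:small}
Outside the failure events of Section~\ref{sec:kernel}, this algorithm accepts iff $\rk(f)\le n+k$.
\end{proposition}

\begin{proof}
A solution shows that $\rk(h^*)\le q-s+r'$. Hence $\rk(f)\le m+q-s+r'\le n+k$.

Conversely, let the input be positive, and keep the notation of Section~\ref{sec:pos}. Take $W=Z_G\cap Z_1$, $s=q-|W|$ and $r'=\rk(h^*-\Sigma_W)$. By Lemma~\ref{lem:exact} we have $m+(q-s)+r'=r\le n+k$. Since $m+|W|\ge|G|$, we also have $r'\le|B|\le7k$.

Order $Z_1$ so that the $s$ roots of $Z_0\cap Z_1$ come first. Their vectors lie in $E$, so we can arrange that the first $\min(s,6k)$ of them span all $s$. The support of
\[
h^*-\Sigma_W=g+\Sigma_{Z_0\cap Z_1}+\eta_{m'}
\]
is then contained in the span of the forms~\eqref{eq:gens}. This polynomial has coefficients in $\K$, so it has a minimal decomposition over $\K$ with linear forms in that span. Together with the ordering of $Z_1$, this is a solution of $\Psi_{s,r'}$.
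\end{proof}

\subsection{Degree at least $2k+3$}\label{sec:large}

In this range the classical method of simultaneous diagonalization~\cite{LRA93}, applied to a matrix of high order derivatives, works on every positive input. Related uses of partial derivatives appear in~\cite{KaS19,BSV21}. We give the details because we need a black box version without roots.

Let $e=k+1$, so that $d\ge2e+1$. Let $\tilde f$ be the symmetric multilinear form with $\tilde f(x,\ldots,x)=f(x)$. We write $y^{[e]}$ for an argument repeated $e$ times, and $\mathbf e_1,\ldots,\mathbf e_n$ for the standard basis.

\begin{algorithm}[ht]
\caption{Decision for $d\ge2k+3$}\label{alg:large}
Pick random vectors $\rho,a,y_1,\ldots,y_{n+k}\in S^n$\;
Let $N_x$ be the matrix with entries $\tilde f(y_i^{[e]},y_j^{[e]},\rho^{[d-2e-1]},x)$\;
Let $r$ be the rank of $N_\rho$, and keep only $y_1,\ldots,y_r$ from now on. Reject if the new $N_\rho$ is singular\;
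Let $M_x=N_\rho^{-1}N_x$, and let $P$ be the characteristic polynomial of $M_a$. Reject unless $P$ has $r$ distinct roots in $\K$\;
Let $u=(\tilde f(y_i^{[e]},\rho^{[d-e]}))_{i\le r}$. For each root $\theta$ of $P$, with spectral projector $\Pi_\theta$, set $\mu(\theta)=u^T\Pi_\theta N_\rho^{-1}u$ and $\nu(\theta)_j=\tr(\Pi_\theta M_{\mathbf e_j})$\;
Accept iff $f$ and $\Sigma_Z$ agree at a random point\;
\end{algorithm}

\begin{proposition}\label{prop:large}
Algorithm~\ref{alg:large} errs with probability $O((n+k+d)^2)/|S|$.
\end{proposition}

\begin{proof}
At the last line, $\Sigma_Z$ has rank at most $r\le n+k$ over $\K$. On a negative input it therefore differs from $f$, and we accept with probability at most $d/|S|$.

On a positive input, take a minimal decomposition $f=\sum_{i=1}^{r_0}\alpha_il_{v_i}^d$. The $v_i$ are pairwise non-proportional. We claim that the $l_{v_i}^e$ are linearly independent. Fix $i$, and extend $v_i$ to a basis of $\C^n$ chosen among the $v_j$. One linear functional vanishes on the other basis vectors but not on $v_i$. For each of the at most $k$ remaining $v_j$, some functional vanishes on $v_j$ but not on $v_i$. Multiplying these functionals, with repetitions if needed, gives a form of degree $e$ which vanishes at every $v_j$ except $v_i$. The claim follows.

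Consequently, except with probability $r_0(e+1+r_0)/|S|$, three things hold. The matrix $\Phi=(\ip{v_i}{y_j}^e)_{i,j\le r_0}$ is invertible, we can rescale so that $\ip{v_i}\rho=1$ for all $i$, and the numbers $\theta_i=\ip{v_i}a$ are then distinct.

In that case $r=r_0$, and after line 3 we have
\[
N_x=\Phi^T\diag(\alpha_i\ip{v_i}x)\Phi,\quad M_x=\Phi^{-1}\diag(\ip{v_i}x)\Phi,\quad u=\Phi^T\alpha,
\]
with $\alpha=(\alpha_i)_{i\le r}$. The roots of $P$ are the $\theta_i\in\K$, and $N_\rho^{-1}u=\Phi^{-1}(1,\ldots,1)^T$. This gives $\mu(\theta_i)=\alpha_i$ and $\nu(\theta_i)=v_i$. So $\Sigma_Z=f$, and we accept.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Reduce to the essential variables as in Section~\ref{sec:notations}; if there are none, accept. Then use the algorithm of Section~\ref{sec:small} or of Section~\ref{sec:large}, according to the degree. By Theorem~\ref{thm:kernel} and Propositions~\ref{prop:small} and~\ref{prop:large}, the error probability is $O((n+k+d)^4)/|S|$. This is at most $1/3$ for a set $S$ of polynomial size. The running time is bounded in Appendix~\ref{app}. \qed

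\section{Reconstruction algorithm}\label{sec:recon}

A decomposition usually has irrational coefficients, so it must be output as a description by algebraic numbers.

\begin{theorem}\label{thm:recon}
Let $f$ have integer coefficients of at most $b_f$ bits, and let $k$ be its excess over $\K$. With probability at least $2/3$, one can compute $\rk_\K(f)$ and an exact description of a minimal decomposition in time $(k+1)^{O(k^2)}\poly(n,d,b_f)$, without knowing $k$ in advance.
\end{theorem}

\begin{proof}
Run the decision algorithm with parameter $j=0,1,2,\ldots$, choosing $S$ so that the error probability of run $j$ is at most $2^{-j}/6$. With probability at least $2/3$, no failure event occurs and the first acceptance is at $j=k$.

If $d\ge2k+3$, the list computed by Algorithm~\ref{alg:large} is the decomposition. Otherwise, Theorem~\ref{thm:systems}(b) provides a solution of one of the systems $\Psi_{s,r'}$, and hence a decomposition of $h^*$. Substitute for the variables $y$ as in the proof of Lemma~\ref{lem:addlist}, and add the $m$ terms indexed by $Z_2\cap\K$. This gives a decomposition of $f$ with at most $n+k$ terms.

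The output consists of the list restricted to $Z_2$ and of the solution of $\Psi_{s,r'}$. Each coefficient of the decomposition is an explicit expression in these algebraic numbers and, over $\R$, in $m'$ additional $d$-th roots.
\end{proof}

\appendix
\section{Appendix: Complexity analysis}\label{app}

We use the following known bounds for polynomial systems.

\begin{theorem}\label{thm:systems}
Consider $L$ polynomial equations of degree at most $\delta$, with $\delta\ge2$, in $N$ unknowns.
\begin{itemize}
\item[(a)] The existence of a complex solution can be decided with $L^{O(1)}\delta^{O(N)}$ arithmetic operations and equality tests~\cite{GH93,Koi97}.
\item[(b)] For real coefficients, the existence of a real solution can be decided with $L^{O(1)}\delta^{O(N)}$ arithmetic operations and comparisons. For integer coefficients of $\tau$ bits, this takes time $(L\tau)^{O(1)}\delta^{O(N)}$ in the bit model, and a real univariate representation of a solution can be computed within the same bound (apply~\cite{Ren92} and~\cite[Chapters 12 and 13]{BPR06} to the sum of the squares of the equations).
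\end{itemize}
\end{theorem}

\subsection{The algebraic model}

\paragraph{Derivatives.}
Each entry of a gradient, of $T$, of $N_x$ or of $u$ is, up to a known factor, a coefficient of the restriction of a form to the span of at most four given vectors. Interpolation computes it with $d^{O(1)}$ calls and operations.

\paragraph{Linear algebra.}
The spaces $\cN_w,\cU,\cT,\cE$ are defined by linear systems over $\F$ of size $\poly(n)$, since each condition need only be imposed on bases.

\paragraph{Spectral projectors.}
Let $\chi$ be the characteristic polynomial of a matrix $X$ over $\F$. Gcd computations give the monic polynomial $P_0$ whose roots are the simple roots of $\chi$. At such a root,
\[
\Pi_\theta=\operatorname{adj}(\theta I-X)/\chi'(\theta).
\]
Since $\chi'$ is invertible modulo $P_0$, we obtain one matrix over $\F[t]/(P_0)$ whose values at the roots are the projectors. This gives $\mu$. In Algorithm~\ref{alg:list} we then set $P=P_0/\gcd(P_0,\mu)$ and compute $\nu$ by inverting $\mu$ modulo $P$. Algorithm~\ref{alg:large} is handled in the same way. Real roots are counted by Sturm's method.

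\paragraph{Sums over roots.}
If $P'$ is a monic divisor of $P$ and $R\in\F[t]$, the sum of the $R(\theta)$ over the roots of $P'$ is the trace of multiplication by $R$ on $\F[t]/(P')$. We can thus evaluate $\Sigma_Z$ and $\Sigma_{Z_2}$ at any point of $\F^n$ in polynomial time. This provides black boxes for $g$ and $h$.

\paragraph{The loop of Algorithm~\ref{alg:kernel}.}
We store the factorization $P=P_1P_2$ corresponding to $Z_1,Z_2$. By the invertibility of Vandermonde matrices, $\Span\nu(Z_1)$ is the span of the coefficient vectors of $\nu\bmod P_1$. Identify $\C^{Z_2}$ with $\C[t]/(P_2)$. The trace formula then shows that $\Gamma$ and $\Omega$ are defined by linear systems over $\F$. The new $P_2$ is the gcd of the old one and of all components of a basis of $\Omega$.

\medskip
Hence Algorithms~\ref{alg:list} and~\ref{alg:large} cost $\poly(n,d)$, and Algorithm~\ref{alg:kernel} costs $\poly(n,d,k)$.

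\paragraph{The systems $\Psi_{s,r'}$.}
Here $d\le2k+2$. We reduce $\mu$ and $\nu$ modulo $P_1$ and express everything in a basis of $H$ over $\F$, so that $n$ no longer appears in the size of the systems. Interpolating $h^*$ costs $(k+1)^{O(k)}\poly(n,d)$.

There are $\poly(k)$ systems. Each has at most $q+7k(1+18k)=O(k^2)$ unknowns, and $(k+1)^{O(k)}$ equations of degree $O(k^3)$. For $\K=\C$ we apply Theorem~\ref{thm:systems}(a). For $\K=\R$ we split each unknown into its real and imaginary parts and apply Theorem~\ref{thm:systems}(b). In both cases, expanding and solving the systems costs $(k+1)^{O(k^2)}$.

\subsection{The bit model}

Take $\F=\mathbb{Q}$. The random scalars have $O(\log(n+k+d))$ bits, and the value of $f$ at a rational point has size polynomial in $n$, $d$, $b_f$ and the size of the point. Interpolation, linear algebra, characteristic polynomials, adjugates, gcds, modular inverses and real root counting all run in polynomial time over $\mathbb{Q}$~\cite{GG13,BPR06}. So does the computation of a $d$-th power modulo $P$, with polynomial dependence on $d$.

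Outside the loop of Algorithm~\ref{alg:kernel}, these routines are composed only a bounded number of times. Each pass of the loop is computed afresh from $P,\nu,E_0$, the $z_j$ and the current factorization $P=P_1P_2$. Monic divisors of $P$ have polynomial size by Mignotte's bound~\cite{GG13}, so sizes do not accumulate from one pass to the next.

After clearing denominators, the coefficients of $\Psi_{s,r'}$ have at most $(k+1)^{O(k^2)}\poly(n,d,b_f)$ bits. For both fields $\K$ we split the unknowns into real and imaginary parts and apply Theorem~\ref{thm:systems}(b). The total time is $(k+1)^{O(k^2)}\poly(n,d,b_f)$.

\begin{thebibliography}{KMW24}

\bibitem[BPR06]{BPR06} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem[BSV21]{BSV21} V. Bhargava, S. Saraf and I. Volkovich. Reconstruction algorithms for low-rank tensors and depth-3 multilinear circuits. In \emph{STOC}, 2021. arXiv:2105.01751.

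\bibitem[BS25]{BS25} V. Bhargava and D. Shringi. Faster \& deterministic FPT algorithm for worst-case tensor decomposition. In \emph{ICALP}, 2025.

\bibitem[BCSS98]{BCSS} L. Blum, F. Cucker, M. Shub and S. Smale. \emph{Complexity and Real Computation}. Springer, 1998.

\bibitem[Car06]{Car06} E. Carlini. Reducing the number of variables of a polynomial. In \emph{Algebraic Geometry and Geometric Modeling}, pages 237--247. Springer, 2006.

\bibitem[CCC15]{CCC15} E. Carlini, M. V. Catalisano and L. Chiantini. Progress on the symmetric Strassen conjecture. \emph{J. Pure Appl. Algebra}, 219, 2015. arXiv:1405.3721.

\bibitem[CR22]{CR22} H. Chen and L. Rademacher. Overcomplete order-3 tensor decomposition, blind deconvolution and Gaussian mixture models. \emph{SIAM J. Math. Data Sci.}, 4, 2022. arXiv:2007.08133.

\bibitem[DD14]{DD14} I. Domanov and L. De Lathauwer. Canonical polyadic decomposition of third-order tensors: reduction to generalized eigenvalue decomposition. \emph{SIAM J. Matrix Anal. Appl.}, 35, 2014.

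\bibitem[Edm65]{Edm65} J. Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards}, 69B:73--77, 1965.

\bibitem[GKS20]{GKS20} A. Garg, N. Kayal and C. Saha. Learning sums of powers of low-degree polynomials in the non-degenerate case. In \emph{FOCS}, 2020.

\bibitem[GG13]{GG13} J. von zur Gathen and J. Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, 3rd edition, 2013.

\bibitem[GH93]{GH93} M. Giusti and J. Heintz. La d\'etermination des points isol\'es et de la dimension d'une vari\'et\'e alg\'ebrique peut se faire en temps polynomial. In \emph{Computational Algebraic Geometry and Commutative Algebra}, pages 216--256. Cambridge University Press, 1993.

\bibitem[KST26]{KST26} N. Kaplan, A. Shpilka and Y. Tal. PIT and reconstruction for sums of powers. arXiv:2611.07106, 2026.

\bibitem[Kay11]{Kay11} N. Kayal. Efficient algorithms for some special cases of the polynomial equivalence problem. In \emph{SODA}, 2011.

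\bibitem[KaS19]{KaS19} N. Kayal and C. Saha. Reconstruction of non-degenerate homogeneous depth three circuits. In \emph{STOC}, 2019.

\bibitem[Koi97]{Koi97} P. Koiran. Randomized and deterministic algorithms for the dimension of algebraic varieties. In \emph{FOCS}, 1997.

\bibitem[Koi25]{Koi25} P. Koiran. An efficient uniqueness theorem for overcomplete tensor decomposition. In \emph{SODA}, 2025. arXiv:2404.07801.

\bibitem[KS21]{KS21} P. Koiran and S. Saha. Black box absolute reconstruction for sums of powers of linear forms. arXiv preprint, October 2021.

\bibitem[KSk21]{KSk21} P. Koiran and M. Skomra. Derandomization and absolute reconstruction for sums of powers of linear forms. \emph{Theoret. Comput. Sci.}, 887, 2021. arXiv:1912.02021.

\bibitem[KMW24]{KMW24} P. K. Kothari, A. Moitra and A. S. Wein. Overcomplete tensor decomposition via Koszul--Young flattenings. arXiv:2411.14344, 2024.

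\bibitem[LRA93]{LRA93} S. Leurgans, R. Ross and R. Abel. A decomposition for three-way arrays. \emph{SIAM J. Matrix Anal. Appl.}, 14, 1993.

\bibitem[LP23]{LP23} B. Lovitz and F. Petrov. A generalization of Kruskal's theorem on tensor decomposition. \emph{Forum Math. Sigma}, 11, 2023.

\bibitem[OO13]{OO13} L. Oeding and G. Ottaviani. Eigenvectors of tensors and algorithms for Waring decomposition. \emph{J. Symbolic Comput.}, 54, 2013.

\bibitem[PSV24]{PSV24} S. Peleg, A. Shpilka and B. L. Volk. Tensor reconstruction beyond constant rank. In \emph{ITCS}, 2024.

\bibitem[Ren92]{Ren92} J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. \emph{J. Symbolic Comput.}, 13, 1992.

\bibitem[Rou99]{Rou99} F. Rouillier. Solving zero-dimensional systems through the rational univariate representation. \emph{Appl. Algebra Engrg. Comm. Comput.}, 9, 1999.

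\bibitem[Shi16]{Shi16} Y. Shitov. How hard is the tensor rank? arXiv:1611.01559, 2016.

\bibitem[Siv26]{Siv26} S. Sivan. Polynomial-time tensor decomposition under the Kruskal condition and the Lovitz--Petrov generalization. arXiv:2609.13693, 2026.

\bibitem[Str83]{Str83} V. Strassen. Rank and optimal computation of generic tensors. \emph{Linear Algebra Appl.}, 52/53, 1983.

\end{thebibliography}
\end{document}
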